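# Colored Motzkin surfaces and volume-law entanglement across every cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known analogues of the colored Motzkin and Fredkin chains are two-dimensional, and their volume law is established only for particular cuts. We construct, in every dimension $d\ge2$, a translation-invariant frustration-free Hamiltonian whose unique ground state passes from an area law for every region to a volume law for every region, connected or not. The ground state superposes random surfaces decorated with colored Motzkin paths, and in the volume-law phase its entangled pairs form an expander graph. For stiff surfaces we prove that the entropy of half the system scales as $L^{d-1}(\log L)^{1/d}$ at the critical point. This establishes the higher-dimensional transition conjectured by Zhang and Klich, with a softer violation than they predicted. A second construction brings the entropy of every region within a factor $1-\varepsilon$ of the largest value its Hilbert space allows.

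## 1 Introduction

The scaling of entanglement entropy (EE) separates ground states from generic states of a many-body system. A random state is almost maximally entangled across every cut [1]. Gapped ground states instead obey an area law, proven in one dimension [2] and, in two dimensions, for locally gapped frustration-free systems [3] and in a recent preprint for general gapped ones [4]. Without a gap much more entanglement is possible. In the colored Motzkin and Fredkin chains, a parameter $q$ that weights the area under a random path drives a transition from bounded to extensive EE [5–7].

Zhang and Klich carried this transition to two dimensions with colored lozenge tilings [8] and vertex models [9]. They argued for EE of order $L$, $L\log L$ and $L^2$ across a straight cut when $q<1$, $q=1$ and $q>1$. They also conjectured that such models exist for $d\ge3$, with critical scaling $L^{d-1}\sqrt{\log L}$. Later work supplied tensor networks for these states [10], decorated loop models with a heuristically derived volume law [11], and sequentially generated states beyond the area law [12], all in two dimensions.

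A volume law for one cut says little about other cuts. The pairs in a Motzkin chain form a rainbow, so a region symmetric about its center is only weakly entangled. Likewise, a single height function pairs steps at the same level, and a region bounded by a contour cuts few pairs. Clock constructions offer another route. Irani's translation-invariant chain is highly entangled for some regions [13], and position-dependent couplings reach all long intervals [14] or near-volume laws in two dimensions [15]. Ippoliti and Long recently proved a volume law for all contiguous subsystems of a ladder with position-dependent gates [16]. We know of no earlier translation-invariant model with a volume law for arbitrary sets of sites.

Here we construct one in every dimension $d\geq 2$. For $q<1$ every set $A$ has EE of order $|\partial A|$. For $q>1$ every set containing at most half of the sites has EE of order $|A|$. At $q=1$, for stiff surfaces, a planar cut through the center has EE of order $L^{d-1}(\log L)^{1/d}$. All three regimes are proved on the lattice. We keep the scheme of Ref. [8], in which a volume-weighted surface tells colors where to pair. The new ingredient is that two rainbows at different angles compose to a shear, and shears generate the expander of Margulis, Gabber and Galil [17]. Expanders have previously been used for a different purpose, to combine large entanglement across one cut with a large gap [18].

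Section 2 defines the model. Section 3 bounds its EE in terms of the surface and shows that the rainbows expand. Section 4 analyzes the three regimes, which are collected in Theorem 1. Section 5 gives the second construction, leading to Theorem 2, and Section 6 lists open problems. Uniqueness of the ground state of Section 2 is proved in Appendix A.

## 2 Colored Motzkin surfaces

Let $\Lambda=\{0,\dots,L\}^d$ with $d\ge2$ and $L$ even. Distances $|x-y|$ are in the maximum norm. Two sites at distance one are *neighbors* and form a *bond*, so a site has at most $\Delta=3^d-1$ neighbors. We write $\partial A$ for the set of bonds with exactly one endpoint in $A$. The parameters are the number of colors $s\ge2$, the deformation $q>0$, and a stiffness parameter $0<\lambda\le1$. Positive constants $c,C$ may depend on $d,s,\lambda$, and depend on $q$ only when so marked.

The model has one layer for each axis. We describe the first layer and write $x=(t,u)$ with $t=x_1$. The faces $t=0$ and $t=L$ are its *ends*. A *surface* is a function $h:\Lambda\to\mathbb Z_{\ge0}$ that vanishes on the ends and is Lipschitz, meaning that it changes by at most one across each bond. Its weight and probability are

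$$
w(h)=\lambda^{E(h)}q^{2V(h)},\qquad \mu(h)=\frac{w(h)}{Z}, \tag{1}
$$

where $V(h)=\sum_xh_x$ and $E(h)$ counts the bonds across which $h$ changes. Averages in $\mu$ are denoted $\langle\cdot\rangle$.

Colors live on *strands* $\gamma(0),\dots,\gamma(L)$ that join the two ends. The straight strands are $\gamma(t)=(t,u)$. The slanted strands move diagonally and bounce off the side faces. To define them, let $\pi:\mathbb Z_{2L}\to\{0,\dots,L\}$ be the fold $\pi(\pm y)=y$ for $0\le y\le L$. For $j\ne1$ and $a\in\mathbb Z_{2L}$, set

$$
\gamma(t)_1=t,\qquad \gamma(t)_j=\pi(a+t), \tag{2}
$$

with the other coordinates fixed. Each bond in direction $e_1$ or $e_1\pm e_j$ lies on exactly one strand.

Along a strand, a surface is a Motzkin path of up, flat and down steps, written $\uparrow,-,\downarrow$. Each up step is *paired* with the first later step that returns to its starting level. A *legal configuration* is a surface together with one of $s$ colors for each pair.

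The heights are not stored. A site carries a label $z_x\in\{\star,0,1,2\}$, equal to $\star$ if $h_x=0$ and to $h_x\bmod3$ otherwise. Reading $\star$ as residue $0$, two neighboring labels determine the step between them. A site also has $2d-1$ registers, one for each forward strand direction, which hold a color or a blank.

The diagonal part $H_0$ of the Hamiltonian assigns unit energy to each violation of the following rules, all of which hold in legal configurations.

1. The labels in a unit cube lie in one of $\{\star,1\},\{1,2\},\{2,0\},\{0,1\}$.
2. No site has both a neighbor labeled $\star$ and a neighbor labeled $0$.
3. A register is blank exactly when its step is flat or leaves $\Lambda$.
4. Consecutive steps $\uparrow\downarrow$ on a strand have the same color.
5. The ends are labeled $\star$.

The floor label $\star$ is there because Motzkin moves conserve the minimum along each strand. An isolated pit of negative height therefore cannot be carried to the boundary and penalized there.

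The dynamics lowers or raises one site $x$ with $0<t<L$. Let $\alpha$ specify the labels of $x$ and its neighbors, and the registers of the strand bonds at $x$. Call $\alpha$ *lowerable* if two conditions hold. First, $z_x=b$ and all neighbors have labels in $\{a,b\}$, where $(a,b)$ is one of $(\star,1),(1,2),(2,0),(0,1)$. Second, on every strand through $x$ the two adjacent steps form the left side of one of the moves

$$
\uparrow^c\downarrow^c\ \to\ -\,-\,,\qquad \uparrow^c-\ \to\ -\uparrow^c,\qquad -\downarrow^c\ \to\ \downarrow^c-\,. \tag{3}
$$

The lowered pattern $\alpha'$ has $z_x=a$ and the right sides of these moves. Let $n_a,n_b$ count the neighbors with each label, and let $n_\wedge$ count the strands on which the first move occurs. The layer Hamiltonian is

$$
H^{(1)}=H_0+\sum_{x,\alpha}\frac{(|\alpha\rangle-\kappa_\alpha|\alpha'\rangle)(\langle\alpha|-\kappa_\alpha\langle\alpha'|)}{1+\kappa_\alpha^2},\qquad \kappa_\alpha=q\,\lambda^{(n_a-n_b)/2}s^{-n_\wedge/2}. \tag{4}
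$$

Appendix A shows that its unique zero-energy state is

$$
|\Psi\rangle=\sum_h\sqrt{\mu(h)}\;s^{-P(h)/2}\sum_{\text{colorings}}|h,\text{coloring}\rangle, \tag{5}
$$

where $P(h)$ is the number of pairs.

The full Hamiltonian is

$$
H=H^{(1)}+\dots+H^{(d)}+H_{\rm B}. \tag{6}
$$

Here $H^{(i)}$ acts on its own copy of the variables, with $x_i$ playing the role of $t$. The term $H_{\rm B}$ enforces a Bell pair of additional qubits on every bond parallel to an axis, and pins the unused qubits at the boundary. It serves only to absorb boundary corrections in our estimates.

Every term of $H$ is a projector on at most $3^d$ sites and is independent of $L$. As in the Motzkin chain, the terms are translation invariant except at the boundary.

## 3 Entanglement of the strands

The EE $S(A)$ is the sum of the layer entropies $S_i(A)$ and the Bell-pair entropy. Every bond of $\partial A$ lies in a unit cube containing an axis bond of $\partial A$, so

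$$
c|\partial A|\le S_{\rm B}(A)\le|\partial A|. \tag{7}
$$

For a lower bound on $S_1$, measure every label. This is a local measurement, so it cannot increase entanglement on average [19]. It leaves each pair in the state $s^{-1/2}\sum_c|cc\rangle$. If $N_A(h)$ counts the pairs with exactly one register in $A$, then

$$
S_1(A)\ge\langle N_A\rangle\log s. \tag{8}
$$

For an upper bound, let $\xi_x$ consist of $h_x$ and, for each strand through $x$, the word of $h_x$ colors still unpaired on reaching $x$. Legality is a condition on the $\xi_x$ involving single sites and bonds, and the amplitude in (5) is a product of site and bond factors. The physical state of a site is determined by $\xi$ at that site and its neighbors. Fixing $\xi$ on all endpoints of $\partial A$ therefore leaves a product state across the cut. Thus $|\Psi\rangle=\sum_\xi\sqrt{p_\xi}\,|\Psi_\xi\rangle$ with orthonormal product states $|\Psi_\xi\rangle$.

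Keeping the $r$ largest terms and normalizing gives a state of Schmidt rank at most $r$. Its squared overlap with $|\Psi\rangle$ is the sum of the $r$ largest $p_\xi$, and cannot exceed the sum of the $r$ largest eigenvalues of the reduced density matrix. These eigenvalues therefore majorize $p$, and $S_1(A)$ is at most the Shannon entropy of $p$. The entropy of $h_x$ is at most $(1+\langle h_x\rangle)\log2$, and the words add at most $(2d-1)\langle h_x\rangle\log s$. Hence

$$
S_1(A)\le C|\partial A|\,\big(1+\max_x\langle h_x\rangle\big). \tag{9}
$$

We next consider the highest surface, on which every strand carries a full rainbow. Let $X(A)$ count the triples consisting of a layer, a strand $\gamma$ and an integer $0\le t<L/2$ for which exactly one of $\gamma(t),\gamma(L-t)$ lies in $A$. We show that

$$
X(A)+|\partial A|\ge\frac{|A|}{52\,d\,2^d}\qquad\text{whenever }|A|\le|\Lambda|/2. \tag{10}
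$$

Unfold the cube to the torus $\mathbb Z_{2L}^d$ by applying $\pi$ to each coordinate, and put $F=1_A\circ\pi$. Each site has between $1$ and $2^d$ preimages. For a permutation $\sigma$ of the torus define

$$
\|\sigma\|=\sum_y|F(\sigma y)-F(y)|.
$$

This is subadditive under composition and unchanged by inversion. The reflection $I_j:y_j\mapsto-y_j$ has $\|I_j\|=0$, and the translation $T_j:y_j\mapsto y_j+1$ has $\|T_j\|\le2^d|\partial A|$.

The rainbows of layer $i$ unfold to the maps

$$
R_i:y_i\mapsto L-y_i,\qquad R_{ij}:(y_i,y_j)\mapsto(L-y_i,\;y_j+L-2y_i). \tag{11}
$$

Indeed, write $y_i=\pm t$ with $0\le t\le L$. The slanted strand with $a=\pm y_j-t$ has $\gamma(t)=\pi(y)$ and $\gamma(L-t)=\pi(R_{ij}y)$. The straight strand through $\pi(y)$ does the same for $R_i$. Counting preimages gives $\|R_i\|,\|R_{ij}\|\le2^{d+1}X$.

The composition $R_jI_jR_iR_{ij}$ sends $y_j$ to $y_j-2y_i$ and fixes the other coordinates. The shear $G_{ij}:y_j\mapsto y_j+2y_i$ therefore satisfies $\|G_{ij}\|\le 6\cdot2^dX$.

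The Gabber–Galil theorem [17], in the form of Theorem 8.2 of Ref. [20], states that for every $n$ and every real function $f$ on $\mathbb Z_n^2$ with mean $\bar f$,

$$
\sum_{\sigma}\sum_y\big(f(\sigma y)-f(y)\big)^2\ge(8-5\sqrt2)\sum_y\big(f(y)-\bar f\big)^2, \tag{12}
$$

where $\sigma$ runs over $G_{12},\,T_2G_{12},\,G_{21},\,T_1G_{21}$.

Apply (12) to $F$ on every plane with directions $(i,i+1)$, indices taken modulo $d$, and sum over the planes and over $i$. The left sides total at most $24\,d\,2^d(X+|\partial A|)$. By the Efron–Stein inequality, the variance under a product measure is at most the sum of the mean variances in single coordinates. Each of these is at most the mean variance in a plane containing that coordinate. The right sides thus total at least $(8-5\sqrt2)\sum_y(F-\bar F)^2$. Keeping one preimage of each site shows that $\sum_y(F-\bar F)^2\ge|A||A^c|/|\Lambda|\ge|A|/2$. This proves (10).

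## 4 Height scaling and phase transition

It remains to find how high the surface lies. We will repeatedly modify a surface on a set $K$ of sites. This increases $E$ by at most $\Delta|K|$. It also erases at most $3^{|K|}$ possibilities, since the old heights can be revealed one at a time, each next to a known height. We write $\theta=\lambda^\Delta/3$ for the combined cost per site.

### 4.1 Area-law phase

Let $q<1$ and fix $x$. Choose $y$ maximizing $h_y-\frac12|y-x|$, and put $m=h_y$. Then $h_x\le m$ and $|y-x|\le2m$, and

$$
h_z\le m+\tfrac12|z-y|\quad\text{for all }z.
$$

For $m\ge1$, replace $h_z$ by $\min(h_z,|z-y|)$. The result is a surface, and it differs from $h$ only on the at most $(4m)^d$ sites with $|z-y|<2m$. At least $(m/4)^d$ sites lie within distance $m/4$ of $y$, and each is lowered by at least $m/2$. A given pair $(y,m)$ thus has probability at most $\theta^{-(4m)^d}q^{4(m/4)^{d+1}}$, and

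$$
\langle h_x\rangle\le\sum_{m\ge1}m\,(4m+1)^d\,\theta^{-(4m)^d}q^{4(m/4)^{d+1}}=C_q<\infty. \tag{13}
$$

By (7) and (9), every region obeys an area law.

### 4.2 Critical point

Let $q=1$ and $\lambda\le(4\Delta)^{-2}$. The height is now set by entropic repulsion: the surface rises to make room for downward spikes. A Lipschitz spike of depth $k$ has $k$ nested contours with total area of order $k^d$, which explains the exponent $1/d$.

The proof adapts the contour and spike arguments of Refs. [21, 22]. The same exponent is known for restricted solid-on-solid surfaces in $d=2$ [23], and for the range of Lipschitz functions without a floor in high dimensions [24].

The weights satisfy $w(\max(h,g))\,w(\min(h,g))\ge w(h)w(g)$. Holley's inequality [25] then gives *monotonicity*: if the heights are confined between site-dependent bounds, raising these bounds raises the probability of every increasing event.

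**Upper bound.** Let $\nu$ be the measure (1) without the condition $h\ge0$. Suppose $h_x\ge k$. For $1\le j\le k$, take the connected component of $x$ in $\{h\ge j\}$. Add to it the components of its complement that contain neither end, and call the result $U_j$.

Every bond of $\partial U_j$ joins heights $j$ and $j-1$. The map $h\mapsto h-\sum_j1_{U_j}$ therefore preserves the Lipschitz and boundary conditions, and lowers $E$ by $\sum_j|\partial U_j|$. It is injective for given $(U_j)$, so a given sequence has probability at most $\prod_j\lambda^{|\partial U_j|}$. Moreover, $U_j$ contains all sites within distance $k-j$ of $x$. It thus meets at least $(k-j+1)^{d-1}$ straight strands, and $|\partial U_j|\ge(k-j+1)^{d-1}$.

We count the possible sets $U=U_j$ with $|\partial U|=n$. The complement of $U$ has one or two components $Y$, and for each of them both $Y$ and $Y^c$ are connected. This implies that $\partial Y$ is a connected subgraph, by the following argument of Timár [26]. Suppose it split into two nonempty parts with no common site. Every triangle of bonds would meet the first part an even number of times, and so would every cycle, because triangles generate the cycles of $\Lambda$. But connectivity of $Y$ and $Y^c$ provides a cycle using exactly one bond of each part.

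At most $\Delta^{2n}$ connected subgraphs with $n$ bonds contain a given site, since each can be traced by a walk of length $2n$. If there is one component $Y$, the straight strand through $x$ crosses $\partial Y$ on both sides of $x$. Then $\partial Y$ contains a site $x+me_1$ with $1\le m\le n$. If there are two components, each of their boundaries crosses every straight strand, so $n\ge L+1$. There are then at most $n$ choices of a site on the strand through $x$ for each boundary, and at most $n$ ways to divide the bonds between them.

The total count is at most $2n^3\Delta^{2n}\le(4\Delta^2)^n$. It follows that

$$
\nu(h_x\ge k)\le\prod_{m=1}^k\ \sum_{n\ge m^{d-1}}4^{-n}\le\prod_{m=1}^ke^{-m^{d-1}}\le e^{-k^d/d}. \tag{14}
$$

The same bound holds for $-h$.

Let $M$ be the least positive integer with $e^{M^d/d}\ge4(L+1)^{d+1}$. A union bound gives $\nu(\max|h|\ge M)\le1/(2L+2)$. Raising both ends to height $M$ turns $\mu$ into the law of $M+h$ under $\nu(\,\cdot\mid h\ge-M)$. Monotonicity and $h\le L/2$ now yield

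$$
\mu(\max h\ge2M)\le\frac1{L+1},\qquad \langle h_x\rangle\le2M+1\le C(\log L)^{1/d}. \tag{15}
$$

**Lower bound.** Let $x$ be at distance at least $L/4$ from all faces, and put $\ell=\lfloor L/4\rfloor$. For a cube $B\ni x$ of $\ell^d$ sites, let $\mu_B$ be $\mu$ conditioned to vanish outside $B$. By monotonicity $\mu$ dominates $\mu_B$. The $\ell^d$ measures $\mu_B$ are translates of one another, so averaging over them gives

$$
\langle h_x\rangle\ge\ell^{-d}\langle V\rangle_{\mu_B}. \tag{16}
$$

Let $k$ be the largest integer for which $b=(2k+1)^d$ satisfies $\theta^b\ge L^{-1/2}$. For large $L$ it is of order $(\log L)^{1/d}$. Pack $n=\lfloor\ell/(2k+1)\rfloor^d$ disjoint cubic blocks of $b$ sites into $B$, and call a block *low* if $h<k$ throughout it. Let $\mathcal B$ be the event that $\max h<2M$ and at least half of the blocks are low.

Write $\rho(z)$ for the distance from $z$ to $\Lambda\setminus B$, and let $\Sigma=\{z\in B:\rho(z)\le2M\}$. Then $|\Sigma|\le4dM\ell^{d-1}$. For $h\in\mathcal B$ and any set $J$ of centers of low blocks, define

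$$
h^J_z=\min\Big(h_z+1,\ \rho(z),\ \min_{y\in J}|z-y|\Big).
$$

This is a surface supported in $B$, and its zero set in $B$ is exactly $J$. The cone at $y\in J$ has no effect outside its own block, because $h+1\le k$ on the rim of that block. Hence $h^J=h+1$ in $B$, except on $\Sigma$ and the blocks of $J$.

Consequently $E(h^J)\le E(h)+\Delta(|\Sigma|+b|J|)$, and at most $3^{|\Sigma|+b|J|}$ pairs $(h,J)$ have a given image. Summing over the images gives

$$
\sum_{h\in\mathcal B}\mu_B(h)\sum_J\theta^{|\Sigma|+b|J|}\le1,\qquad\text{so}\qquad \mu_B(\mathcal B)\le\theta^{-|\Sigma|}(1+\theta^b)^{-n/2}.
$$

The last bound tends to zero, since $n\theta^b\ge cL^{d-1/2}/\log L$ grows faster than $|\Sigma|$. The first estimate in (15) also holds for $\mu_B$. With probability tending to one, at least half of the blocks are therefore not low. By the Lipschitz property each such block contributes at least $(k/2)^{d+1}$ to $V$. For large $L$, (16) gives

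$$
\langle h_x\rangle\ge c(\log L)^{1/d}. \tag{17}
$$

Now let $A$ be one side of a hyperplane through the center of $\Lambda$. Use the layer along the largest component of its normal. The straight strands within distance $L/(8d)$ of the center cross the hyperplane once, within distance $L/8$ of the center. On each of them the number of cut pairs equals the height at a site next to the crossing. Equations (8) and (17) give $S(A)\ge cL^{d-1}(\log L)^{1/d}$, which matches the upper bound from (7), (9) and (15).

### 4.3 Volume-law phase

Let $q>1$, and again allow any $\lambda\le1$. Write $r=|t-L/2|$. The highest surface is the tent $\tau=L/2-r$, with its ridge at $r=0$. Since the region $A$ is arbitrary, we need to control the deficit $\delta=\tau-h\ge0$ at each individual site.

The deficit cannot decrease across a bond along which $r$ drops by one. Put $W(u)=\sum_t\delta(t,u)$ and $m(u)=\delta(L/2,u)$. Four consequences follow.

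(a) On a straight strand, $\delta$ is monotone on either side of the ridge, so it is specified by two integer partitions.

(b) We have $W(u)\ge m(u)^2/2$, because $\delta$ changes by at most two per step.

(c) Suppose $\delta(t,u)>0$ at a site with $r\ge R$, for an integer $R\geq1$. Then $W(u')\ge R/2$ whenever $|u'-u|\le R/2$. These strands have total deficit at least $(R/2)^d$.

(d) For the bonds within any collection of straight strands, $\sum|\delta_x-\delta_y|\le4\Delta\sum_um(u)$, where $u$ runs over the collection. To see this, fix a level $1\le j\le m(u)$. The set $\{t:\delta(t,u)\ge j\}$ is an interval. If it contains $[t-2,t+2]$, every neighbor of $(t,u)$ has deficit at least $j$. So at most four of its sites have a neighbor below level $j$.

Choose $r_1$ so that $(R/2)^d\ge(4R)^{d-1/2}$ for all $R\ge r_1$. Suppose $\delta>0$ at a site $(t_0,u_0)$ whose distance from the ridge is $r_*\ge r_1$. Define $W_R=\sum_{|u-u_0|\le R}W(u)$, and let $R$ be the largest integer with $W_R\ge R^{d-1/2}$. By (c) we have $R\ge r_*$, and by maximality

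$$
W_{4R}<(4R)^{d-1/2}\le(R/2)^d. \tag{18}
$$

Consider the window $|u-u_0|\le3R$. By (c) and (18), the deficit vanishes there wherever $r\ge R$. The Lipschitz property then gives $h\ge L/2-\max(r,2R)$ throughout the window. This is also true, trivially, if $R>L/2$. Put

$$
g=L/2-\max\big(r,\ |u-u_0|-R\big),
$$

and let $h'$ equal $\max(h,g)$ in the window and $h$ outside it. The function $g$ is Lipschitz and at most $\tau$, and $g\le h$ on the rim $|u-u_0|=3R$. So $h'$ is a surface. It equals $\tau$ for $|u-u_0|\le R$, and hence $V(h')-V(h)\ge R^{d-1/2}$.

The window contains $n\le(7R)^{d-1}$ straight strands. By (b), (18) and the Cauchy–Schwarz inequality, $\sum_um(u)\le\sqrt{2nW_{4R}}\le CR^{d-3/4}$ in the window. Applying (d) to $h$ and to $h'$, whose deficit is smaller, gives $E(h')-E(h)\le CR^{d-3/4}$.

By (a), the number of surfaces $h$ with given $R$ and $h'$ is at most the number of $2n$-tuples of partitions of total size at most $(4R)^{d-1/2}$. For any $\beta>0$ this number is at most

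$$
e^{\beta(4R)^{d-1/2}}\prod_{j\ge1}(1-e^{-\beta j})^{-2n}\le\exp\Big(\beta(4R)^{d-1/2}+\frac{\pi^2n}{3\beta}\Big).
$$

Taking $\beta=R^{-1/4}$ and summing over $R$, we obtain

$$
\mu\big(\delta(t_0,u_0)>0\big)\le\sum_{R\ge r_*}e^{CR^{d-3/4}}\,q^{-2R^{d-1/2}}. \tag{19}
$$

The series converges for every $q>1$. There is thus an integer $r_0=r_0(q)$, independent of $L$, for which this probability is at most $1/4$ whenever $r_*\ge r_0$.

Take any strand, straight or slanted. With probability at least $1/2$ the deficit vanishes at both $\gamma(L/2\pm r_0)$. The path then follows the tent outside these two sites and stays at or above $L/2-2r_0$ between them. For every $t<L/2-2r_0$, the register at $\gamma(t)$ is then paired with the one at $\gamma(L-1-t)$.

We compare these pairs with those counted by $X(A)$. Only strands containing a bond of $\partial A$ contribute to $X(A)$, and there are at most $d|\partial A|$ of them. Omitting $2r_0$ values of $t$ thus costs at most $2r_0d|\partial A|$. Replacing $\gamma(L-t)$ by $\gamma(L-1-t)$ costs at most $d|\partial A|$ more. Equations (8) and (10) give

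$$
\sum_iS_i(A)\ge\frac{\log s}{104\,d\,2^d}\,|A|-C_q|\partial A|\qquad\text{for }|A|\le|\Lambda|/2. \tag{20}
$$

By (7), $|\partial A|\le CS(A)$, so the last term can be moved to the left side. We have proved the following.

**Theorem 1.** *For $d\ge2$, $s\ge2$, $0<\lambda\le(4\Delta)^{-2}$ and $q>0$, the Hamiltonian (6) is frustration free and has a unique ground state. As $L\to\infty$ through even values,*

$$
S(A)=\begin{cases}\Theta(|A|),&q>1,\ \text{every }A\text{ with }|A|\le|\Lambda|/2,\\[2pt] \Theta\big(L^{d-1}(\log L)^{1/d}\big),&q=1,\ \text{every planar cut through the center},\\[2pt] \Theta(|\partial A|),&q<1,\ \text{every }A,\end{cases} \tag{21}
$$

*with constants independent of $A$ and $L$. At $q=1$, every region satisfies $S(A)\le C|\partial A|(\log L)^{1/d}$. Uniqueness and the statements for $q\ne1$ hold for all $0<\lambda\le1$.*

For $d\ge3$ the critical violation is softer than the $\sqrt{\log L}$ predicted in Ref. [8]. That prediction models the surface by a Gaussian field, whose spikes cost $k^2$ instead of $k^d$.

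The predicted form can also be realized. For $2\le m\le d$, place a copy of the $m$-dimensional model on every coordinate $m$-plane of $\Lambda$. The entropies add, so an axis-parallel central cut has critical EE of order $L^{d-1}(\log L)^{1/m}$, and the area law for $q<1$ persists. So does the volume law, since the Efron–Stein inequality gives $\sum_\Pi\min(|\Pi\cap A|,|\Pi\setminus A|)\ge|A|/2$, summed over these planes $\Pi$. The case $m=2$ gives $L^{d-1}\sqrt{\log L}$.

## 5 Nearly maximal entanglement in any dimension

The coefficient in (20) is far below the upper limit $\log D$, where $D$ is the local dimension. A less geometric model can approach that limit. It combines the expander spreading used in coding theory [27] with a biased, translation-invariant clock [28]. We first work on a chain of $N$ sites, with $N$ large, and fix a small $\eta>0$.

**The target state.** Put $n=\lfloor\sqrt N\rfloor$. Identify the first $n^2$ sites with $\mathbb Z_n^2$, and likewise the last $n^2$ sites. The maps in (12) and their inverses, acting on either block, give 16 permutations of the chain. Add 16 copies of the identity, and let $\mathcal P$ be the average of these 32 permutation matrices. It is symmetric and positive semidefinite.

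For a function $f$, let $f_1,f_2$ be its means on the two blocks, and let $Q_1,Q_2$ be the corresponding sums of squared deviations. The blocks share at least $N/2$ sites, so $N(f_1-f_2)^2\le4(Q_1+Q_2)$. This gives $\sum_x(f-f_1)^2\le10(Q_1+Q_2)$. By (12), $\mathcal P$ has a spectral gap independent of $N$.

Choose $m$, independently of $N$, so that $\mathcal P^m$ has norm at most $\eta$ on functions of mean zero and $k=32^m\ge2/\eta$. Let $\sigma_1,\dots,\sigma_k$ be the products of $m$ of the 32 permutations. For $|A|\le N/2$, the fraction $\phi_x$ of indices $j$ with $\sigma_j(x)\in A$ satisfies

$$
\sum_x\phi_x=|A|,\qquad\sum_x\big(\phi_x-|A|/N\big)^2\le\eta^2|A|. \tag{22}
$$

Give each site $k$ data qudits of prime dimension $p>k$. Let $|\chi\rangle\propto\sum_g|g(1),\dots,g(k)\rangle$, summed over the polynomials over $\mathbb F_p$ of degree less than $k/2$ [29]. Any $k/2$ of the values are uniformly distributed and determine $g$. Hence any $a$ qudits of $|\chi\rangle$ have entropy $\min(a,k-a)\log p$.

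The target $|\Phi\rangle$ is obtained from $|\chi\rangle^{\otimes N}$ by moving the $j$th qudit of site $x$ to site $\sigma_j(x)$. At most $2|A|$ sites have $\phi_x>1/2$, and on these $2\phi_x-1\le2(\phi_x-|A|/N)$. Equation (22) and the Cauchy–Schwarz inequality give

$$
S_\Phi(A)=k\log p\sum_x\min(\phi_x,1-\phi_x)\ge(1-3\eta)\,k|A|\log p. \tag{23}
$$

**The clock.** Each $\sigma_j$ can be computed with $O(\log N)$ bits of memory. So can its decomposition into adjacent transpositions, by treating each cycle at its smallest element. There is therefore a deterministic Turing machine $\mathcal M$, independent of $N$ and $p$, with the following behavior. Started on a blank tape of $N$ cells, it halts in polynomial time. Some of its steps exchange two data qudits on the adjacent cells involved, and together these exchanges turn $|\Phi\rangle$ into $|\chi\rangle^{\otimes N}$.

Each site receives a control register. Penalties on adjacent sites and at the ends restrict the control words to the forms

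$$
\mathsf l^{\,i-1}\,\mathsf S\,\mathsf r^{\,N-i}\qquad\text{or}\qquad\mathsf l^{\,i-1}\,\mathsf E\,\#^{\,N-i},\qquad 1\le i\le N.
$$

Explicitly, the allowed adjacent types are $\mathsf{ll},\mathsf{lS},\mathsf{Sr},\mathsf{rr},\mathsf{lE},\mathsf E\#,\#\#$. The first site may not be $\mathsf r$ or $\#$, and the last may not be $\mathsf l$.

Sites of type $\mathsf l,\mathsf S,\mathsf r$ hold one bit of a binary counter and one tape cell of $\mathcal M$, including the machine's state if its head is there. The shuttle $\mathsf S$ also has a finite memory. Sites of type $\mathsf E$ and $\#$ hold no further control information, and a penalty requires their data to be in $|\chi\rangle$.

The shuttle runs from site $1$ to site $N$ and back in rounds of $2N$ steps, starting each round with fresh memory. On the way out it subtracts one from the counter, whose leading bit is at site $N$. There it does one of three things.

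- If the counter underflows, it becomes $\mathsf E$, which erases the control registers by the rule $\mathsf{lE}\to\mathsf E\#$.
- Otherwise, if the leading bit is $1$, it resets $\mathcal M$ and its tape on the way back.
- Otherwise, on the way back it performs one step of $\mathcal M$, including any exchange, at the first pair of cells where a step is possible.

Every allowed word $\omega$ other than the root $\mathsf E\#^{N-1}$ has exactly one successor. It is given by a rule $\alpha\to\alpha'$ on at most two adjacent sites, together with a unitary $U_\alpha$ on their data. The patterns $\alpha$ and $\alpha'$ form allowed words in the same contexts. For each rule we add the term

$$
K_\alpha^\dagger K_\alpha,\qquad K_\alpha=\langle\alpha|\otimes U_\alpha-2\langle\alpha'|\otimes\mathbb 1. \tag{24}
$$

The counter decreases in every complete round, whatever the tape contains. Every allowed word therefore reaches the root, and the successor graph is a tree. Let $\ell(\omega)$ be the distance to the root and $U_\omega$ the product of the unitaries along the way. The penalties fix the data at the root, and (24) then fixes all other components. The unique zero-energy state is

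$$
\sum_\omega2^{\ell(\omega)}\,|\omega\rangle\otimes U_\omega^{-1}|\chi\rangle^{\otimes N}. \tag{25}
$$

Let $v(\omega)$ be the counter value at the first start of a round reached from $\omega$, or zero if there is none. Then $\ell(\omega)=2Nv(\omega)+O(N)$. Words with $v\le2^{N-1}$ fall short of the maximal depth by at least $N2^N-O(N)$. There are only exponentially many words, so these have total probability $o(1)$ in (25).

If $v>2^{N-1}$, the machine is reset and afterwards runs to completion. Only the initial partial round can perform an extra exchange. The data attached to such a word are thus $|\Phi\rangle$ up to one exchange, which changes any entropy by at most $2\log p$. Measuring the control registers, as in (8), gives

$$
S(A)\ge(1-o(1))(1-4\eta)\,k|A|\log p
$$

uniformly in $A$. The local dimension is $D=D_0p^k$ with $D_0$ independent of $p$. Taking $p$ large makes $k\log p\ge(1-\eta)\log D$.

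For $d>1$ we fold the chain through $\Lambda$. Each site stores its coordinates modulo two, fixed by nearest-neighbor penalties and one corner term. The site following $x$ is $x+(-1)^{x_{i+1}+\dots+x_d}e_i$, with the smallest $i$ for which this lies in $\Lambda$. This back-and-forth path starts at the origin and visits every site once. Its direction depends only on the stored parities and on the faces containing $x$. Conditioning the chain terms on those parities makes them translation invariant in the bulk. The entropy bound is unaffected, since it holds for arbitrary sets.

**Theorem 2.** *For every $d\ge1$ and $\varepsilon>0$ there is a frustration-free nearest-neighbor Hamiltonian on $\Lambda$, translation invariant except at the boundary, whose local dimension $D$ and terms are independent of $L$. For all large $L$ its ground state is unique and satisfies*

$$
S(A)\ge(1-\varepsilon)\,|A|\log D\qquad\text{for every }A\text{ with }|A|\le|\Lambda|/2. \tag{26}
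$$

One cannot take $\varepsilon=0$. Adjacent sites would then be maximally mixed, and no nonzero positive term acting on them could annihilate the state.

## 6 Conclusions

Colored random surfaces give an entanglement phase transition in every dimension $d\ge2$. With one surface per axis, the transition takes all regions from an area law to a volume law at the same point. No relabeling of the sites can remove this entanglement, so a matrix product state in any site ordering needs bond dimension $e^{\Omega(L^d)}$ to represent the ground state for $q>1$. The clock construction shows further that locality, translation invariance and absence of frustration are compatible with the entropy of a random state, up to an arbitrarily small relative error.

Several questions remain open. Our critical estimates require small $\lambda$, and do not address rough surfaces such as the lozenge tilings of Ref. [8]. We have not studied the spectral gap, and it would be natural to extend the recent proof of a gap for colored Motzkin chains at $q<1$ [30]. Finally, both models have large local dimension, and we do not know how small it can be made while keeping a volume law for every region.

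## Appendix A: Ergodicity and uniqueness of the ground state

A state has zero energy under (4) exactly when it is supported on configurations obeying rules 1–5 and its amplitudes satisfy

$$
\psi(\alpha,\text{rest})=\kappa_\alpha\,\psi(\alpha',\text{rest}) \tag{27}
$$

for every lowerable $\alpha$ and every configuration of the remaining variables.

We first check that (5) has these properties. Suppose $(\alpha,\text{rest})$ is legal and $h_x=k$. Then $k\ge1$, and the neighbors have heights $k$ or $k-1$. At least one has height $k-1$, so $a$ is the correct label for that height. Lowering $x$ gives a surface, and the moves (3) preserve the matching of colors.

Conversely, if $(\alpha',\text{rest})$ is legal, every neighbor has height $h_x$ or $h_x+1$, and $b$ is the label of $h_x+1$. Raising $x$ again gives a legal configuration. Thus the two configurations are both legal or both illegal. In the first case, raising changes $V$, $E$ and $P$ by $1$, $n_a-n_b$ and $n_\wedge$, which is (27).

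Now let $\psi$ be any zero-energy state, and take a configuration with nonzero amplitude. By rule 1 the steps sum to zero around every triangle of bonds. Triangles generate all cycles, because any bond can be replaced by axis bonds within a unit cube and each plaquette is a sum of two triangles. The steps are therefore the gradient of an integer function $h$. By rule 5 it is constant on each end. Normalize it so that the higher end has height zero. At this stage $h$ may be negative and the colors may be mismatched.

If $k=\max h>0$, choose a site $x$ of height $k$ with the smallest $t$. It is not on an end. All its neighbors have height $k$ or $k-1$, and its predecessor on every strand has height $k-1$. By rule 1, $x$ is not labeled $\star$, and its neighbors of height $k$ share its label. By rule 2, those of height $k-1$ share one label. Rules 3 and 4 now show that $x$ is lowerable. By (27) the lowered configuration also has nonzero amplitude, so it too obeys all the rules.

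Repeating this step decreases $\sum_x\max(h_x,0)$ until $h\le0$ everywhere. A site of height zero labeled $\star$ can then have only neighbors of height zero labeled $\star$, since by rule 1 any other neighbor would have height one. Starting from the higher end, we conclude that the whole configuration is flat and blank.

The flat configuration is legal, and the moves preserve legality in both directions. Every configuration in the support of $\psi$ is therefore legal, and (27) determines its amplitude from that of the flat one. Hence $\psi$ is proportional to (5). The summands of (6) act on separate tensor factors, so the ground state of $H$ is unique as well.
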